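\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hilb}{Hilb}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}

\title{A Short Proof of the Irreducibility of the Variety\\
of Pairs of Commuting Nilpotent Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
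The pairs of commuting nilpotent $n\times n$ matrices over an
algebraically closed field form an irreducible variety of dimension
$n^2-1$. We give a short elementary proof of this theorem, the same in
every characteristic. We border a pair of order $n-1$, which takes $2n$
parameters, and observe that near a general pair $n$ equations suffice
to make the result commuting and nilpotent. A comparison of dimensions
then completes an induction on $n$. The irreducibility of the local
Hilbert scheme of $n$ points of a smooth surface follows.
\end{abstract}

\section{Introduction}

Throughout, $K$ is an algebraically closed field of any characteristic.
By a theorem of T.S. Motzkin and O. Taussky \cite{Mo} and of
M. Gerstenhaber \cite{Ge}, the commuting pairs of $n\times n$ matrices
over $K$ form an irreducible variety. We are concerned with its
subvariety $\cH(n,K)$ of the pairs in which both matrices are nilpotent.

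V. Baranovsky \cite{Bar} showed that $\cH(n,K)$ is irreducible when
$\ch K=0$ or $\ch K>n$. He reduced the question to the irreducibility of
the local Hilbert scheme of $n$ points of a smooth surface, due to
J. Brian\c{c}on \cite{Bc} and A. Iarrobino \cite{Ia}. R. Basili
\cite{Bas} proved the theorem for $\ch K=0$ or $\ch K\geq n/2$, through
a study of the Jordan forms of the matrices $B+f(A)$ and a degeneration
in a grassmannian. A. Premet \cite{Pr} removed the restriction on the
characteristic, as part of a theorem on reductive Lie algebras whose
proof uses Bala--Carter theory and associated cones of orbit closures.
A short geometric proof of Brian\c{c}on's theorem, to which Baranovsky's
reduction can also be applied, was given by G. Ellingsrud and
S.A. Str\o mme \cite{ES} (see also \cite{EL}). They add one point at a
time, identify the incidence variety with a blow-up by means of a
resolution of the universal ideal, and use duality and a further
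induction to estimate the loci where this ideal needs a given number of
generators. In characteristic $0$, M. Haiman \cite{Ha} used traces to cut
out the local Hilbert scheme in the universal family by the expected
number of equations.

Here we prove, for every $n$ and every $K$, that $\cH(n,K)$ is
irreducible of dimension $n^2-1$ (Theorem \ref{main}). The proof needs
no Hilbert schemes, resolutions or Lie theory, and it distinguishes
Jordan forms only by whether they have one block or more. The pairs
$(A,B)$ in which $B$ has one block form an irreducible open set of
dimension $n^2-1$, and the other pairs form a set of smaller dimension.
So we only have to find a family of dimension at least $n^2-1$ through
each point of a dense subset. Bordering the pairs of $\cH(n-1,K)$ and
counting equations gives $n^2-2$, one less than we need. We gain the
missing dimension by also adding arbitrary scalars to the two smaller
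matrices: this brings two new parameters, and a single determinantal
equation forces both to vanish.

The facts in Section 2 are known, and we include their proofs. For
Lemma \ref{cent} and Proposition \ref{reg} see \cite{Bar,Bas,Pr};
Lemma \ref{dense} is due to T. Ko\v{s}ir and P. Oblak
\cite[Section 2]{KO}, who extended a lemma of Baranovsky. The main step
is in Section 3, and the earlier argument closest to it is that of
\cite{ES}. The idea of letting the added point move in the surface comes
from there, and our determinant is a matrix counterpart of a local
equation for their exceptional divisor. Dimension counts with bordered
matrices were used by M. Bulois and L. Evain \cite[Section 5]{BE} for
parabolic analogues of $\cH(n,K)$, with the irreducibility of $\cH(n,K)$
taken as known.

\section{Preliminaries}

Besides the Jordan canonical form and the theorem on the dimension of
fibers, we use two textbook results.
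\begin{itemize}
\item (Krull) In an irreducible variety of dimension $d$, each
irreducible component of the set of common zeros of $r$ regular
functions has dimension at least $d-r$.
\item (Wedderburn) A finite dimensional associative $K$-algebra with $1$
has a nilpotent two-sided ideal whose quotient is a product of full
matrix algebras over $K$.
\end{itemize}

For $n\geq 1$ we write $\cM(n,K)$ for the algebra of $n\times n$
matrices and $\cN(n,K)$ for the variety of its nilpotent elements. For
$B\in\cN(n,K)$ let $\cC_B$ be the algebra of the matrices commuting with
$B$, and let $\cN_B=\cC_B\cap\cN(n,K)$. The stabilizer of $B$ in
$\GL(n,K)$ is open in $\cC_B$, so the conjugacy class of $B$ has
dimension $n^2-\dim\cC_B$. We call $B$ \emph{regular} if $\rank B=n-1$;
in this case $\cC_B=K[B]$ has dimension $n$.

The variety $\cN(n,K)$ is irreducible, being the image under conjugation
of the product of $\GL(n,K)$ with the space of strictly upper triangular
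matrices. Its regular elements form an open conjugacy class, so it has
codimension $n$ in $\cM(n,K)$.

\begin{lemma}\label{cent}
For $B\in\cN(n,K)$ the variety $\cN_B$ is irreducible. Its codimension
$c(B)$ in $\cC_B$ is $1$ if $B$ is regular, and at least $2$ otherwise.
\end{lemma}

\begin{proof}
Let $J$ be a nilpotent ideal such that
$\cC_B/J\cong\prod_i\cM(m_i,K)$. An element of $\cC_B$ is nilpotent
exactly when its class modulo $J$ is. Hence
$\cN_B\cong J\times\prod_i\cN(m_i,K)$ is irreducible and
$c(B)=\sum_i m_i$. If $B$ is regular, then $\cN_B=BK[B]$ and $c(B)=1$.
Otherwise the projection $E$ onto one Jordan block along the others
gives two nonzero idempotents $E$, $1-E$ of $\cC_B$. Neither lies in
$J$, so $\cC_B/J\not\cong K$ and $c(B)\geq 2$.
\end{proof}

Let $\cR(n,K)$ be the open subset of $\cH(n,K)$ of the pairs $(A,B)$
with $B$ regular.

\begin{proposition}\label{reg}
$\cR(n,K)$ is irreducible of dimension $n^2-1$, and its complement in
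$\cH(n,K)$ has dimension at most $n^2-2$.
\end{proposition}

\begin{proof}
Partition $\cH(n,K)$ into finitely many locally closed subsets according
to the conjugacy class of the second matrix. The subset belonging to the
class of $B$ is an image of $\GL(n,K)\times\cN_B$, hence is irreducible.
It maps onto that class with fibers isomorphic to $\cN_B$, so its
dimension is $n^2-\dim\cC_B+\dim\cN_B=n^2-c(B)$. Now apply
Lemma \ref{cent}.
\end{proof}

We denote by $(A\,|\,B)$ the $n\times 2n$ matrix formed by the columns
of $A$ and $B$; its image is $\im A+\im B$. For $(A,B)\in\cH(n,K)$ we
have
\begin{equation}\label{ineq}
\dim(\ker A\cap\ker B)\geq 1,\qquad \rank(A\,|\,B)\leq n-1.
\end{equation}
The first inequality holds because $A$ acts nilpotently on
$\ker B\neq 0$, and the second is the first applied to the transposed
pair. In each of them equality is an open condition. Let $\cU(n,K)$ be
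the subset of $\cH(n,K)$ where both are equalities.

\begin{lemma}\label{dense}
$\cU(n,K)$ is dense in $\cH(n,K)$.
\end{lemma}

\begin{proof}
Fix $B\in\cN(n,K)$. Since $\cN_B$ is irreducible, it is enough to show
that each equality separately holds for some $A\in\cN_B$: both then hold
on a dense subset of $\cN_B\times\{B\}$. Write
\[
K^n=V_1\oplus\cdots\oplus V_r,\qquad V_i=K[x]/(x^{u_i}),\qquad
u_1\geq\cdots\geq u_r\geq 1,
\]
with $B$ acting as multiplication by $x$. Let $A_1$ be zero on $V_r$ and
the natural surjection $V_i\to V_{i+1}$ on $V_i$ for $i<r$. Let $A_2$ be
zero on $V_1$ and the injection $V_{i+1}\to V_i$ given by multiplication
by $x^{u_i-u_{i+1}}$ on $V_{i+1}$ for $i<r$. Both belong to $\cN_B$.
Moreover $\im A_1+\im B=xV_1\oplus V_2\oplus\cdots\oplus V_r$ is a
hyperplane, and $\ker A_2\cap\ker B=x^{u_1-1}V_1$ is a line.
\end{proof}

\section{On some families of bordered matrices}

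In this section we bound from below the dimension of $\cH(n,K)$ at the
points of $\cU(n,K)$. The following observation is what allows one
equation to replace two.

\begin{lemma}\label{key}
Let $A,B\in\cM(n,K)$ commute, and let $e\neq 0$ be a vector such that
$Ae=Be=0$ and $e\in\im A+\im B$. Then neither $A$ nor $B$ induces an
invertible endomorphism of $K^n/Ke$.
\end{lemma}

\begin{proof}
Suppose that $A$ does. Then $K^n=Ke+\im A$, and applying $B$ gives
$\im B=\im BA=\im AB\subseteq\im A$. Hence $e\in\im A$, so $A$ is
surjective. This contradicts $Ae=0$. The case of $B$ is symmetric.
\end{proof}

\begin{proposition}\label{lower}
Let $n\geq 2$ and suppose that $\cH(n-1,K)$ is irreducible of dimension
$d$. Then every $(A_0,B_0)\in\cU(n,K)$ lies in an irreducible closed
subset of $\cH(n,K)$ of dimension at least $d+2n-1$.
\end{proposition}

\begin{proof}
After a conjugation we may assume that $\ker A_0\cap\ker B_0$ is spanned
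by the first vector $e_1$ of the canonical basis. To a point
\[
p=((A',B'),a,b,s,t)\in
\cH(n-1,K)\times K^{n-1}\times K^{n-1}\times K\times K,
\]
where $a$ and $b$ are rows, we attach the $n\times n$ matrices
\[
A(p)=\begin{pmatrix}0&a\\0&A'+sI\end{pmatrix},\qquad
B(p)=\begin{pmatrix}0&b\\0&B'+tI\end{pmatrix}.
\]
The pair $(A_0,B_0)$ comes from a point $p_0=((A_0',B_0'),a_0,b_0,0,0)$.
Choose $n-1$ linearly independent columns of $(A_0\,|\,B_0)$, and let
$C(p)$ be the $n\times(n-1)$ submatrix of $(A(p)\,|\,B(p))$ formed by
the columns in the same positions. The conditions
\[
\rank C(p)=n-1,\qquad \ker A(p)\cap\ker B(p)=Ke_1
\]
define an open neighbourhood $\cX$ of $p_0$, which is irreducible of
dimension $d+2n$. Let $\cY\subseteq\cX$ be defined by the $(n-1)+1=n$
scalar equations
\begin{equation}\label{eqs}
a(B'+tI)=b(A'+sI),\qquad \det(e_1\,|\,C(p))=0.
\end{equation}
The first $n-1$ of them say exactly that $A(p)$ and $B(p)$ commute, so
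they hold at $p_0$. The last one also holds at $p_0$, because there the
determinant is a minor of order $n-1$ of $(A_0'\,|\,B_0')$, and this
matrix has rank at most $n-2$ by \eqref{ineq}. By Krull's theorem, $p_0$
lies on an irreducible component $\cZ$ of $\cY$ with
\[
\dim\cZ\geq d+n.
\]

Let $p\in\cY$. The columns of $C(p)$ are independent, so the last
equation of \eqref{eqs} gives
$e_1\in\im C(p)\subseteq\im A(p)+\im B(p)$. By Lemma \ref{key} both
$A'+sI$ and $B'+tI$ are singular. As $A'$ and $B'$ are nilpotent, this
means $s=t=0$. Therefore $p\mapsto(A(p),B(p))$ maps $\cY$ injectively
into $\cH(n,K)$.

Finally we let the common kernel move. For a column $w\in K^{n-1}$ put
$G_w=\left(\begin{smallmatrix}1&0\\w&I\end{smallmatrix}\right)$, and
consider the morphism
\[
K^{n-1}\times\cZ\to\cH(n,K),\qquad
(w,p)\mapsto\big(G_wA(p)G_w^{-1},\,G_wB(p)G_w^{-1}\big).
\]
It is injective: the common kernel of the pair on the right is spanned
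by $G_we_1=\binom{1}{w}$, so this pair determines $w$, and then $p$. The
closure of its image is thus irreducible of dimension at least
$(n-1)+(d+n)$, and it contains $(A_0,B_0)$.
\end{proof}

\section{Proof of the irreducibility of $\cH(n,K)$}

\begin{theorem}\label{main}
For every $n\geq 1$ and every algebraically closed field $K$, the
variety $\cH(n,K)$ is irreducible and has dimension $n^2-1$.
\end{theorem}

\begin{proof}
We use induction on $n$; the variety $\cH(1,K)$ is a point. Let
$n\geq 2$. By Proposition \ref{lower} with $d=(n-1)^2-1$, each point of
$\cU(n,K)$ lies in an irreducible closed subset $\cW$ of $\cH(n,K)$ of
dimension at least $n^2-1$. By Proposition \ref{reg}, $\cW$ meets the
open set $\cR(n,K)$, and so lies in its closure. This closure therefore
contains $\cU(n,K)$, and by Lemma \ref{dense} it is all of $\cH(n,K)$.
Since $\cR(n,K)$ is irreducible of dimension $n^2-1$, so is $\cH(n,K)$.
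\end{proof}

As in \cite{Bas,Pr}, we recover Brian\c{c}on's theorem. For a
nonsingular point $P$ of an algebraic surface over $K$, let
$\Hilb^n(\cO_P)$ be the variety of the ideals of colength $n$ in the
local ring $\cO_P$.

\begin{corollary}
In every characteristic, $\Hilb^n(\cO_P)$ is irreducible and has
dimension $n-1$.
\end{corollary}

\begin{proof}
Let $\widehat{\cH}(n,K)$ be the non-empty open subset of
$\cH(n,K)\times K^n$ of the triples $(A,B,v)$ for which the vectors
$A^iB^jv$ span $K^n$. By Theorem \ref{main} it is irreducible of
dimension $n^2+n-1$. Local coordinates at $P$ embed $\cO_P$ in
$K[[x,y]]$, and
\[
(A,B,v)\mapsto\{g\in\cO_P\ :\ g(A,B)v=0\}
\]
is a surjective morphism $\widehat{\cH}(n,K)\to\Hilb^n(\cO_P)$ whose
fibers are the orbits of $\GL(n,K)$ (\cite[Chapter 1]{Na}; see also
\cite[Section 3]{BE}). A matrix which stabilizes $(A,B,v)$ fixes all the
vectors $A^iB^jv$, so it is the identity. Hence every fiber has
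dimension $n^2$, and the statement follows.
\end{proof}

\end{document}
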